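# A short proof of the Dieker–Gao theorem on piecewise Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieker and Gao proved that the piecewise Ornstein–Uhlenbeck processes arising from many-server queues with phase-type service are positive recurrent. Their proof rests on a non-constructive existence theorem for a common quadratic Lyapunov function. We write such a function down. When every service phase can be visited, it is $\sum_i y_i^2/\gamma_i$, where $\gamma_i$ is the mean time a customer spends in phase $i$, and one sum-of-squares identity verifies it. A short correction covers phases that are never visited. A single drift inequality then proves positive recurrence with and without abandonment. The only outside tools are the standard Foster–Lyapunov criteria.

## 1. The theorem and earlier work

### Setting

Primes denote transposes, and inequalities between vectors are entrywise. Let $e\in\mathbb R^K$ be the vector of ones and let $p\in\mathbb R^K$ be a probability vector. Let $R$ be a nonsingular M-matrix, that is, $R=sI-N$, where $N$ has nonnegative entries and spectral radius less than $s$. As in [DG], assume
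$$e'R\ge 0 .$$

The off-diagonal entries of $R$ are nonpositive, and $R^{-1}=\sum_{k\ge0}s^{-k-1}N^k$ is entrywise at least $s^{-1}I$. Hence
$$\gamma:=R^{-1}p\ge0,\qquad m:=e'\gamma>0,\qquad R^{-1}e>0 .$$
In the queueing model, $\gamma_i$ is the mean time spent in phase $i$ and $m$ is the mean service time.

For $y\in\mathbb R^K$ and real parameters $\alpha,\beta$, put
$$q=q(y)=(e'y)^+,\qquad z=z(y)=y-qp,\qquad b(y)=-Rz-(\beta+\alpha q)p .$$
These three functions are globally Lipschitz. The *piecewise Ornstein–Uhlenbeck process* solves $dY=b(Y)\,dt+\sigma\,dW$, where $W$ is a standard Brownian motion, $\sigma$ is constant, and $a=\sigma\sigma'$ is nonsingular. Its generator is
$$Gf=b\cdot\nabla f+\tfrac12\sum_{i,j}a_{ij}\,\partial_i\partial_jf .$$

The process is *positive recurrent* if, from every starting point, it hits every compact set of positive Lebesgue measure in finite mean time. It is *exponentially ergodic* if, for some $\delta>0$ and some finite function $B$, its law at time $t$ started from $y$ is within $B(y)\exp(-\delta t)$ of the stationary distribution in total variation.

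A *common quadratic Lyapunov function* (CQLF) for a pair $(B_1,B_2)$ is a positive definite form $y'Qy$ such that $QB_1+B_1'Q$ is negative definite and $QB_2+B_2'Q$ is negative semidefinite. The definition in [DG] also requires all eigenvalues of $B_1$ and $B_2$ to have negative real part, except for a simple zero eigenvalue of $B_2$. We verify this too.

**Theorem** (Dieker and Gao [DG, Theorems 1–3]).

* **(a)** *Each of the pairs $(-R,-(I-pe')R)$ and $(-R,-R(I-pe'))$ has a CQLF.*
* **(b)** *If $\alpha=0$ and $\beta>0$, then $Y$ is positive recurrent and has a unique stationary distribution.*
* **(c)** *If $\alpha>0$, then for every $\beta\in\mathbb R$ the process $Y$ is positive recurrent, has a unique stationary distribution, and is exponentially ergodic.*

### Earlier proofs

Dieker and Gao derive (a) from a spectral criterion of Shorten, Corless, Wulff, Klinge and Middleton [S]. They first remove its controllability and observability hypotheses by separating cones of matrices, following King and Nathanson [KN]. They then check the criterion by expanding a matrix inverse in Chebyshev polynomials. The resulting CQLF is not explicit. Parts (b) and (c) have separate proofs with different Lyapunov functions, and (c) needs a calculation in three regions.

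Dai, Dieker and Gao [DDG], Gurvich [G], and Jin, Pang, Xu and Xu [J] take the CQLF or the Lyapunov function from [DG] as an input. Arapostathis, Pang and Sandrić [APS] use Lyapunov functions of common quadratic type to treat Lévy noise and to obtain exponential ergodicity in case (b). For diagonal $R$, Arapostathis, Hmedi and Pang [AHP] give a different construction, which is uniform over scheduling controls. I know of no earlier proof of the full theorem that avoids the spectral criterion.

### What is new

The contribution is a short, elementary proof of (a)–(c) under exactly the hypotheses above.

1. **The CQLFs are constructed directly.** If $\gamma>0$, the forms
$$\sum_i \frac{y_i^2}{\gamma_i}\qquad\text{and}\qquad\sum_i\frac{(R^{-1}y)_i^2}{\gamma_i}$$
are CQLFs for the first and second pair in (a), respectively. Formula (3) handles general $\gamma$. This replaces the spectral criterion, the cone separation and the Chebyshev expansion.
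2. **Parts (b) and (c) follow from one inequality**, namely (8). We smooth by convolution, so no separate calculation is needed near the hyperplane $e'y=0$.

Several ingredients are borrowed. The idea of applying a CQLF to $z$ is from [DG]. So is the observation that a CQLF for the first pair must have $Q\gamma$ proportional to $e$; we take this property as the starting point. Diagonal Lyapunov functions for a single M-matrix are classical [BP, Chapter 6], and (1) is the Dirichlet form identity for the $\chi^2$ norm of a Markov chain. A related functional, relative entropy, is used for many-server fluid equations in [AKKR]. Workload serves as a test function in [GS] and [AHP], and smoothing a Lyapunov function by convolution is a standard device; see [DW].

### The outside input

We use the same Foster–Lyapunov criteria as [DG]; see [Kh, Sections 3.7, 4.3, 4.4] and [MT, Sections 4, 6]. They hold for any diffusion with Lipschitz drift and constant nonsingular covariance. Let $V\ge0$ be $C^2$, with $V(y)\to\infty$ as $|y|\to\infty$.

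* **(F1)** If $GV\le-1$ outside a compact set, then the diffusion is positive recurrent and has a unique stationary distribution.
* **(F2)** If $GV\le C-\varepsilon V$ everywhere, for constants $C,\varepsilon>0$, then it is also exponentially ergodic.

## 2. The common quadratic Lyapunov function

For a vector $g\ge0$, write
$$[u,v]_g=\sum_{i:\,g_i>0}\frac{u_iv_i}{g_i}.$$

**Lemma 1.** *Suppose $g\ge0$ and $Rg\ge0$. Then $[u,Ru]_g>0$ for every $u\neq0$ that vanishes wherever $g$ does.*

*Proof.* Write $u_i=g_if_i$, with $f_i=0$ when $g_i=0$. Then $[u,Ru]_g=\sum_{i,j}R_{ij}g_jf_if_j$. Substituting $2f_if_j=f_i^2+f_j^2-(f_i-f_j)^2$ gives
$$2[u,Ru]_g=\sum_i(Rg)_i\,f_i^2+\sum_j(e'R)_j\,g_j\,f_j^2+\sum_{i\ne j}(-R_{ij})\,g_j\,(f_i-f_j)^2. \tag{1}$$
Every term on the right is nonnegative. Suppose all of them vanish. The last sum gives $R_{ij}g_jf_j=R_{ij}g_jf_i$ for all $i,j$. Summing over $j$ gives $(Ru)_i=(Rg)_if_i$, which is zero by the first sum. Thus $Ru=0$, so $u=0$. ∎

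**Lemma 2.** *There are an inner product $\langle\cdot,\cdot\rangle$ on $\mathbb R^K$, with norm $\|\cdot\|$, and a constant $c>0$ such that*
$$\langle\gamma,u\rangle=e'u\qquad\text{and}\qquad\langle u,Ru\rangle\ge c\|u\|^2\qquad\text{for all }u. \tag{2}$$

*Proof.* By compactness, the inequality in (2) holds as soon as $\langle u,Ru\rangle>0$ on the Euclidean unit sphere. If $\gamma>0$, take $\langle u,v\rangle=[u,v]_\gamma$. Then $\langle\gamma,u\rangle=e'u$, and Lemma 1 applies because $R\gamma=p\ge0$.

In general, let $S=\{i:\gamma_i>0\}$ and let $T$ be its complement. Write $u=u_S+u_T$, where the two vectors are supported in $S$ and $T$. For $i\in T$, we have $0\le p_i=\sum_{j\in S}R_{ij}\gamma_j$, and every summand is nonpositive. So $R_{ij}=0$ for $i\in T$ and $j\in S$. In other words, $Ru_S$ is supported in $S$.

Put $Pu=u_S+(e'u_T/m)\gamma$. This vector is supported in $S$, satisfies $e'Pu=e'u$, and equals $u$ when $u_T=0$. With $g=R^{-1}e>0$ and $t>0$, define
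$$\langle u,v\rangle=[Pu,Pv]_\gamma+t\,[u_T,v_T]_g . \tag{3}$$
This is an inner product, and $\langle\gamma,u\rangle=e'Pu=e'u$. Since $Ru_S$ is supported in $S$,
$$\langle u,Ru\rangle=[Pu,PRu]_\gamma+t\,[u_T,Ru_T]_g .$$

If $u_T\ne0$, the coefficient of $t$ is positive by Lemma 1. If $u_T=0$ and $u\ne0$, the whole expression equals $[u,Ru]_\gamma$, which is positive by Lemma 1. So the open sets $\{u:\langle u,Ru\rangle>0\}$ increase with $t$ and cover the Euclidean unit sphere. By compactness, one of them contains it. (This last step is the usual proof of Finsler's lemma.) ∎

Fix this inner product and this $c$ from now on, and put $A=(I-pe')R$. Note that $e'A=0$ and $A\gamma=0$.

**Lemma 3.** *We have $\langle u,Au\rangle\ge0$ for all $u$, and $\langle u,Au\rangle\ge c\|u\|^2$ when $e'u=0$.*

*Proof.* Let $v=u-(e'Ru)\gamma$. Then $Rv=Au$ and $\langle\gamma,Au\rangle=e'Au=0$. Therefore
$$\langle u,Au\rangle=\langle v,Rv\rangle\ge c\|v\|^2 .$$
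If $e'u=0$, then $u$ is orthogonal to $\gamma$ by (2), so $\|v\|\ge\|u\|$. ∎

**Proof of (a).** Lemmas 2 and 3 are the required inequalities for the form $\|u\|^2$ and the pair $(-R,-A)$.

They also give the eigenvalue conditions. Solutions of $\dot u=-Ru$ decay exponentially by (2). Solutions of $\dot u=-Au$ in the invariant hyperplane $\{e'u=0\}$ decay exponentially by Lemma 3. The vector $\gamma$ spans a complement of that hyperplane, and $A\gamma=0$.

Finally, the change of variables $y=Ru$ leaves $R$ unchanged and turns $A$ into $RAR^{-1}=R(I-pe')$. So $\|R^{-1}y\|^2$ is a CQLF for the second pair. ∎

## 3. Proof of (b) and (c)

Assume $\alpha\ge0$. The letters $C$ and $\varepsilon$ denote positive constants that do not depend on $y$ and may change from one occurrence to the next. Since $e'z=\min(e'y,0)$, we have
$$q\,e'z=0. \tag{4}$$
We control $z$ with the norm from Section 2, and then $q$ with the workload.

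### Step 1: controlling $z$

Put $F(y)=\|z(y)\|^2$ and $r(y)=1+\|z(y)\|$. The function $F$ is locally Lipschitz. Off the hyperplane $H=\{e'y=0\}$ it is smooth, with $|\nabla F|\le Cr$.

* Where $e'y<0$, we have $z=y$ and $q=0$. Hence $b\cdot\nabla F=-2\langle z,Rz\rangle-2\beta\langle z,p\rangle$.
* Where $e'y>0$, we have $z=(I-pe')y$, $e'z=0$ and $(I-pe')b=-Az$. Hence $b\cdot\nabla F=-2\langle z,Az\rangle$.

By Lemmas 2 and 3,
$$b\cdot\nabla F\le-2cF+Cr\qquad\text{off }H. \tag{5}$$

Let $\rho$ be a smooth probability density supported in the unit ball, and let $U=F*\rho$. Then $U$ is smooth and nonnegative. Because $F$ is locally Lipschitz,
$$\partial_iU=(\partial_iF)*\rho,\qquad \partial_i\partial_jU=(\partial_iF)*\partial_j\rho .$$
Because $b$ and $z$ are Lipschitz, $|x-y|\le1$ implies
$$|b(x)-b(y)|\le C,\qquad r(x)\le Cr(y),\qquad |F(x)-F(y)|\le Cr(y).$$
It follows that $|U-F|$, $|\partial_iU|$ and $|\partial_i\partial_jU|$ are all at most $Cr$. Also, for $x\notin H$ with $|x-y|\le1$, inequality (5) gives
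$$b(y)\cdot\nabla F(x)\le b(x)\cdot\nabla F(x)+Cr(y)\le-2cF(y)+Cr(y).$$
Integrate this against $\rho(y-x)\,dx$ and add the second-order terms of $G$. The result is
$$GU\le-2c\|z\|^2+C(1+\|z\|)\le C-c\|z\|^2. \tag{6}$$

### Step 2: controlling $q$

Let $h'=e'R^{-1}$, and let $w=h'y$ be the workload. Since $h'p=m$,
$$w=mq+h'z,\qquad h'b=-e'z-m(\beta+\alpha q).$$
Multiplying these and using (4), we find that $G(w^2)=2w\,h'b+h'ah$ equals
$$-2m^2q(\beta+\alpha q)-2\alpha mq\,h'z-2(h'z)(e'z+m\beta)+h'ah .$$
Now $-2\alpha mq\,h'z\le\alpha m^2q^2+\alpha(h'z)^2$. So there is a constant $C_0>0$ with
$$G(w^2)\le-m^2q(2\beta+\alpha q)+C_0(1+\|z\|^2). \tag{7}$$

### Step 3: adding the two bounds

Let
$$V=1+w^2+\frac{C_0+1}{c}\,U .$$
By (6) and (7),
$$\boxed{\,GV\le C-\|z\|^2-m^2q\,(2\beta+\alpha q)\,} \tag{8}$$

From $y=z+qp$ and $mq=w-h'z$ we get $|y|\le C(\|z\|+q)\le C(\|z\|+|w|)$. From $|U-F|\le Cr$ we get $\tfrac12\|z\|^2-C\le U\le2\|z\|^2+C$. Hence
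$$\varepsilon(1+|y|^2)\le V\le C(1+\|z\|^2+q^2). \tag{9}$$

Under the hypotheses of either (b) or (c), the function $q(2\beta+\alpha q)$ is bounded below on $[0,\infty)$ and tends to infinity with $q$. So $V\to\infty$ and $GV\to-\infty$ as $|y|\to\infty$. By (F1), $Y$ is positive recurrent and has a unique stationary distribution.

If $\alpha>0$, then (8) and (9) give
$$GV\le C-\varepsilon(\|z\|^2+q^2)\le C-\varepsilon V,$$
and (F2) gives exponential ergodicity. This proves the theorem. ∎

## 4. Two complements

Neither is needed for the theorem. They show that two known refinements of (b) also follow in a few lines. In both, $\alpha=0$ and $\beta>0$.

**A quadratic Lyapunov function suffices** (as in [DG]). Let $L(y)=\|R^{-1}y\|^2$ and $u=R^{-1}z$. Then $R^{-1}y=u+q\gamma$ and $R^{-1}b=-Ru-\beta\gamma$. By (2) and (4),
$$\tfrac12\,b\cdot\nabla L=-\langle u,Ru\rangle-\beta\,e'u-\beta mq .$$
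The second derivatives of $L$ are constant. So $GL\le C-c\|u\|^2-2\beta mq$, which tends to $-\infty$ as $|y|\to\infty$.

**The process is exponentially ergodic** (as in [APS]). Let $f=\sqrt V$. We have $|\nabla V|\le C(1+|y|)$, so $\nabla f$ is bounded by (9). Outside a compact set, (8) and (9) give $GV\le-2\varepsilon f$. Since
$$GV=2f\,Gf+(\nabla f)'a\nabla f\ge 2f\,Gf,$$
we have $Gf\le-\varepsilon$ there. For small $\theta>0$ it follows that, outside the same set,
$$G\exp(\theta f)=\theta\Bigl(Gf+\tfrac\theta2(\nabla f)'a\nabla f\Bigr)\exp(\theta f)\le-\tfrac12\theta\varepsilon\exp(\theta f).$$
Thus (F2) applies to $\exp(\theta f)$.
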